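# Exact Minimax Rates for Score-based Diffusion Models: Beyond Smoothness Two and Sub-Gaussian Tails

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to constants, the total variation error achievable by a score-based diffusion model when the target density may vanish and have unbounded support. Zhang, Yin, Liang and Liu obtained the rate $\mathrm{polylog}(n)\,n^{-\beta/(2\beta+d)}$ for sub-Gaussian densities of Sobolev smoothness $\beta\le2$. We obtain $n^{-\beta/(2\beta+d)}$ for every $\beta>0$, with no logarithmic factor, assuming only a moment of order $k>d+d^2/(2\beta)$. For every smaller $k>0$, the same sampler attains the minimax rate, which is then slower. It needs only an upper bound on $\beta$. We also bound the score error at every noise level $t$ for arbitrary distributions. For sub-Gaussian distributions and small $t$, a matching lower bound shows that the minimax score error has order $(\log y)^{d/2}/(ty)$, where $y=e+nt^{d/2}$.

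## 1. Introduction

A score-based diffusion model estimates the scores of noisy versions of the data distribution and uses them as the drift of a reverse-time diffusion (Song et al., 2021). Given $n$ training points in $\mathbb R^d$, the law of its output is an estimator of the target, so it can be compared with the minimax benchmark. This paper addresses the following question.

*Can a diffusion model attain the exact minimax rate at every order of smoothness, when the density may vanish and its tails may be heavy?*

The available results leave two gaps.

**Saturation at smoothness two.** Zhang et al. (2024) removed the density lower bound assumed by Oko et al. (2023), but only for $\beta\le2$, and they posed $\beta>2$ as an open problem. The same division appears in the recent work of Gao and Jiao (2026), where smoothness above two requires a density bounded below on a cube.

**Losses caused by the tails.** Dou et al. (2024) obtained rates without logarithms for compactly supported densities that are bounded below. The known sub-Gaussian bounds lose powers of $\log n$. For polynomial tails, Yu and Yu (2026) proved a polynomially slower rate and asked whether it is optimal.

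We close both gaps.

### 1.1 Main Contributions

We use two assumptions on the target, made precise in Section 3.2.

- **A1.** It has a finite moment of order $k>0$.
- **A2.** Its density has Sobolev smoothness $\beta>0$.

Write $p_t$ for the target convolved with $\mathcal N(0,tI_d)$, and put $\rho_t=n^{-1}(2\pi t)^{-d/2}$.

**Theorem 1.1** (Informal; see Theorems 3.1, 3.2, 3.4 and 3.5).

1. *For every target and every $t>0$, an explicit estimator has mean squared score error at most $360\,d\,t^{-1}\int\min(p_t,\rho_t)$. For small $t$, it is minimax up to constants over sub-Gaussian classes and over moment classes.*
2. *Under A1 with $k>d$, the sampler stopped at $t_0\le1$ is within $O(n^{-1/2}t_0^{-d/4})$ of $p_{t_0}$ in total variation (TV).*
3. *Under A1 and A2, a continuation of this estimator to time zero gives a sampler that is minimax in TV up to constants, for all $k$ and $\beta$. Its error is $O(n^{-\beta/(2\beta+d)})$ when $k>d+d^2/(2\beta)$, and in particular for sub-Gaussian targets.*

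The usual analysis adds the early stopping bias to the square root of the integrated score error. We prove that for $\beta>2$ this sum is polynomially larger than the minimax rate, for every score estimator (Proposition 3.8). Our sampler therefore replaces early stopping by Taylor extrapolation in the noise level. Its drift has the form $\nabla\log u_t$, and we bound its error by the $L^1$ residual of $u$ in the heat equation.

### 1.2 Prior Works

The table lists the closest TV guarantees, with $r_n=n^{-\beta/(2\beta+d)}$. The precise smoothness scale varies among the papers.

| Work | Smoothness | Density lower bound | Tails | TV error |
|---|---|---|---|---|
| Oko et al. (2023) | unrestricted above | needed | compact support | $r_n\,\mathrm{polylog}(n)$ |
| Dou et al. (2024) | any | needed | compact support | $r_n$ |
| Zhang et al. (2024); Cai and Li (2025); Fu and Lee (2025); Gao and Jiao (2026) | $\beta\le2$ | not needed | sub-Gaussian | $r_n\,\mathrm{polylog}(n)$ |
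| Yu and Yu (2026) | $\beta\le2$ | not needed | polynomial | polynomially above $r_n$ |
| This paper | any | not needed | any finite moment | minimax; $r_n$ if $k>d+\frac{d^2}{2\beta}$ |

Stéphanovitch et al. (2025) treat all orders of smoothness in Wasserstein distance under shape constraints. Chen and Wu (2026) prove sharp empirical Bayes regret bounds. That is score estimation at a fixed noise level from noisy observations, whereas our observations are clean and the noise level may tend to zero.

Several of our ingredients come from earlier work.

- Regularizing the denominator of a score estimate is an empirical Bayes device (Jiang and Zhang, 2009). Wibisono et al. (2024) applied it to the Gaussian kernel estimator. Cai and Li (2025) use a smooth regularization, and Fu and Lee (2025) regularize at a level proportional to $\rho_t$.
- The formula expressing the Hessian of $\log p_t$ through a posterior covariance goes back to Hatsell and Nolte (1971).
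- Our extrapolation produces Gaussian-based higher-order kernels (Wand and Schucany, 1990). The bandwidth rule follows the idea of Goldenshluger and Lepski (2011), and its analysis uses the Efron–Stein bound for $L^1$ errors (Devroye and Lugosi, 2001).
- Feynman–Kac weights for time-dependent Langevin dynamics are standard in nonequilibrium sampling (Vaikuntanathan and Jarzynski, 2008; Albergo and Vanden-Eijnden, 2024). Deveney et al. (2023) use Fokker–Planck residuals to analyze diffusion models.
- In density estimation, tail-dependent exponents like the one in our heavy-tailed regime were obtained up to logarithms by Goldenshluger and Lepski (2014), under a tail dominance condition. We do not claim that exponent as new. Proposition 3.8 is related to the slow Hellinger rates for vanishing densities (Birgé, 1986).

### 1.3 Organization

Section 2 describes the sampler and Section 3 states the results. Section 4 constructs the estimator and outlines the arguments. Sections 5 and 6 discuss the results and conclude. Complete proofs are in Appendices A–D.

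## 2. Background

### 2.1 Forward and Backward Processes

Let $X,X_1,\dots,X_n$ be independent with law $P$, where $n\ge2$. The data are $X_1,\dots,X_n$, and $P_n$ is their empirical measure. Let $\phi_t$ be the density of $\mathcal N(0,tI_d)$ and let $B$ be a Brownian motion.

The forward process $X+B_t$ has density $p_t=P*\phi_t$ and score $s_t=\nabla\log p_t$. We write $p_0$ for the density of $P$ when it exists. Reversed from time $T$, the process has drift $s_{T-r}$ at time $r$.

### 2.2 Sampling Method

We use the sampler of Zhang et al. (2024), with $T=n^2$ throughout. The choice $t_0=0$ is allowed.

**Algorithm 1.** Given a score estimator $\hat s$ and $t_0\in[0,1]$:

1. Draw $Y_0\sim\mathcal N(0,TI_d)$.
2. Solve $dY_r=\hat s_{T-r}(Y_r)\,dr+dB_r$.
3. Return $Y_{T-t_0}$.

The conditional law of the output given the data is denoted by $Q_{t_0}$.

## 3. Main Results

### 3.1 Notation

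We write $|\cdot|$ for the Euclidean norm and $\mathcal F$ for the Fourier transform, and set $\|g\|_{H^\beta}^2=(2\pi)^{-d}\int(1+|\omega|^2)^\beta|\mathcal Fg|^2$. Constants, including those in $\lesssim$ and $\asymp$, may depend on $d,\beta,L,k,\sigma$ and the order $m$ introduced below. They never depend on $n$, on $P$, or on a time parameter. Put
$$
\hat p_t=P_n*\phi_t,\qquad \rho_t=\frac{\phi_t(0)}n,\qquad \Lambda_t=\int\min(p_t,\rho_t),\qquad \alpha=\frac{\beta}{2\beta+d}.
$$
The score error of an estimator $\tilde s$ is $\mathcal R_t(\tilde s,P)=\mathbb E\int|\tilde s_t-s_t|^2p_t$.

### 3.2 Assumptions

We consider three classes.

- $\mathcal M_k(\sigma)$ consists of the laws with $\mathbb E|X|^k\le\sigma^k$.
- $\mathcal G(\sigma)$ consists of the laws with $\mathbb E\exp(\langle X,v\rangle^2/\sigma^2)\le2$ for every unit vector $v$.
- $\mathcal S(\beta,L)$ consists of the laws with a density satisfying $\|p_0\|_{H^\beta}\le L$.

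For each $k$, we have $\mathcal G(\sigma)\subset\mathcal M_k(C\sigma)$. The Sobolev class of radius $L$ in Zhang et al. (2024) lies between $\mathcal S(\beta,L)$ and $\mathcal S(\beta,C(1+L))$, because $|\mathcal Fp_0|\le1$. Our results therefore cover their setting.

### 3.3 Analysis of Score Estimation Error

Define
$$
\hat s^\circ_t=\frac{\nabla\hat p_t}{\sqrt{\hat p_t^2+\rho_t^2}}.\tag{1}
$$

**Theorem 3.1.** *For every probability measure $P$ on $\mathbb R^d$ and every $t>0$,*
$$
\mathcal R_t(\hat s^\circ,P)\le\frac{360\,d}{t}\,\Lambda_t .
$$

This inequality is sharp over both tail classes.

**Theorem 3.2.** *Let $y=e+n(t\wedge1)^{d/2}$. Let either $\mathcal P=\mathcal G(\sigma)$ and $r(y)=\sqrt{\log y}$, or $\mathcal P=\mathcal M_k(\sigma)$ and $r(y)=y^{1/(k+d)}$. For all $t>0$,*
$$
\sup_{P\in\mathcal P}\mathcal R_t(\hat s^\circ,P)\lesssim\frac{r(y)^d}{t\,y}.
$$
*There are constants $n_*,t_*>0$ such that, for $n\ge n_*$ and $0<t\le t_*$,*
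$$
\inf_{\tilde s}\sup_{P\in\mathcal P}\mathcal R_t(\tilde s,P)\asymp\frac{r(y)^d}{t\,y}.
$$

Both theorems are proved in Appendix B.

**Remark 3.3.** In the sub-Gaussian case, the polylogarithmic factor in the score bound of Zhang et al. (2024) becomes $(\log y)^{d/2}$, and their restriction on the range of $t$ disappears. For small $t$, this factor cannot be reduced.

### 3.4 Analysis of Estimation Error for the Diffusion Model

We begin with the smoothed target, which requires no regularity of $P$.

**Theorem 3.4.** *Let $P\in\mathcal M_k(\sigma)$ with $k>d$, and let $0<t_0\le1$. Algorithm 1 with the estimator (1) satisfies*
$$
\mathbb E\,\mathrm{TV}(Q_{t_0},p_{t_0})\lesssim n^{-1/2}t_0^{-d/4}.
$$

For the target itself we use the estimator $\hat s$ defined in (4) below. It has two parameters: an integer order $m\ge1$ and a time $\tau\in(0,1]$. It equals $\hat s^\circ_t$ for $t\ge\tau$. Put $k_*=d+d^2/(2\beta)=d/(2\alpha)$ and
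$$
\varepsilon_n(\beta,k)=
\begin{cases}
n^{-\frac{\beta}{2\beta+d}}, & k>k_*,\\[2pt]
n^{-\frac{\beta}{2\beta+d}}\sqrt{\log n}, & k=k_*,\\[2pt]
n^{-\frac{2k\beta}{2k(\beta+d)+d(2\beta+d)}}, & 0<k<k_*.
\end{cases}
$$

**Theorem 3.5 (Main theorem).** *Let $\beta,k,L,\sigma>0$, $m\ge\beta/2$ and $n^{-2/(2\beta+d)}\le\tau\le1$. Algorithm 1 with the estimator (4) and $t_0=0$ satisfies*
$$
\sup_{P\in\mathcal S(\beta,L)\cap\mathcal M_k(\sigma)}\mathbb E\,\mathrm{TV}(Q_0,P)\lesssim\varepsilon_n(\beta,k).
$$
*Conversely, if $L\ge L_0(d,\beta,k,\sigma)$ and $n$ is large enough, every estimator $\tilde Q$ of $P$ satisfies*
$$
\sup_{P\in\mathcal S(\beta,L)\cap\mathcal M_k(\sigma)}\mathbb E\,\mathrm{TV}(\tilde Q,P)\gtrsim\varepsilon_n(\beta,k).
$$
*Both statements hold over $\mathcal S(\beta,L)\cap\mathcal G(\sigma)$ with the rate $n^{-\beta/(2\beta+d)}$.*

**Remark 3.6.** With $\tau=1$, the sampler does not depend on $\beta,L,k,\sigma$. It is minimax simultaneously for all $\beta\le2m$ and all $k>0$. With $\tau=n^{-2/(2\beta+d)}$, its drift also satisfies Theorem 3.1 at every time used by Zhang et al. (2024). Some lower bound on $L$ is needed in the converse, since otherwise the class can be empty.

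**Remark 3.7.** For $\beta\le2$ and $p_0(x)\lesssim(1+|x|)^{-d-k_0}$ with $k_0>1$, Yu and Yu (2026) obtain the exponent
$$
\frac{2\beta k_0}{4\beta(d+k_0)+d(d+2k_0)}.
$$
This is strictly smaller than both exponents appearing in $\varepsilon_n(\beta,k_0)$. Their densities have bounded moments of every order $k<k_0$. Applying Theorem 3.5 with $k$ close to $k_0$ shows that their rate is not minimax, which answers their question.

The last result concerns the bound supplied by Girsanov's theorem and Pinsker's inequality (Chen et al., 2023), on which the proof of Zhang et al. (2024) rests.

**Proposition 3.8.** *Let $\beta>2$ and $\beta'=\max(2,\beta/2)$, so that $\beta'<\beta$. If $L$ and $n$ are large enough, then for every $t_0\in[0,1]$ and every score estimator $\tilde s$,*
$$
\sup_{P\in\mathcal S(\beta,L)\cap\mathcal G(\sigma)}\left\{\mathrm{TV}(p_0,p_{t_0})+\Big(\int_{t_0}^1\mathcal R_t(\tilde s,P)\,dt\Big)^{1/2}\right\}\gtrsim n^{-\frac{\beta'}{2\beta'+d}}.
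$$

The results of this subsection are proved in Appendix C.

## 4. Proof Overview

### 4.1 Proof sketch of Theorem 3.1

At each point, the error of (1) has a variance part, governed by a posterior variance, and a bias part, governed by $|s_t|^2$. Bounding these quantities pointwise would cost logarithms. With the right weights, however, their sum is a divergence plus $(d/t)\,p_t/(p_t+\rho_t)$, so its integral is known exactly (Lemma B.1). A Laplace transform handles the random denominator, and no high-probability event is needed.

### 4.2 Proof sketch of Theorem 3.5

**Construction of the score estimator.** Since $\partial_t\phi_t=\frac12\Delta\phi_t$, Taylor extrapolation of the heat kernel from a time $\theta>0$ gives
$$
K_{t,\theta}=
\begin{cases}
\phi_t,& t\ge\theta,\\
\displaystyle\sum_{l=0}^{m-1}\frac{(t-\theta)^l}{l!}\Big(\frac\Delta2\Big)^l\phi_\theta,&0\le t<\theta.
\end{cases}\tag{2}
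$$
Write $K_\theta=K_{0,\theta}$. The first omitted term at $t=0$ is $H_\theta=\frac{(-\theta)^m}{m!}(\frac\Delta2)^m\phi_\theta$.

We choose $\theta$ separately on each dyadic shell. Fix a smooth, radially nonincreasing function $\chi_0$ that equals $1$ on $\{|x|\le1\}$ and $0$ on $\{|x|\ge2\}$. For $j\ge1$, put $\chi_j(x)=\chi_0(2^{-j}x)-\chi_0(2^{1-j}x)$. These functions are nonnegative and sum to one. For $j\ge1$, $\chi_j$ is supported in $\{2^{j-1}\le|x|\le2^{j+1}\}$.

Let $\hat\mu_j=\chi_jP_n$, and let $\hat a_j$ be its mass. With the explicit constant $C_0=C_0(d,m)$ of Lemma A.1, define
$$
\hat V_j(\theta)=4C_0\Big(\frac{2^{jd}\hat a_j}{n\theta^{d/2}}\Big)^{1/2},
$$
$$
\mathrm{Crit}_j(\theta)=\hat V_j(\theta)+\|\hat\mu_j*H_\theta\|_1+\int_0^\theta\big(\|\hat\mu_j*H_r\|_1-\hat V_j(r)\big)_+\frac{dr}r.\tag{3}
$$
Let $\hat\theta_j$ be the largest minimizer of (3) over $\Theta=\{2^{-l}\tau:l=0,1,\dots\}$. If $\hat a_j>0$, the integral is finite and a minimizer exists, because $\hat V_j(\theta)\to\infty$ as $\theta\to0$. If $\hat a_j=0$, then $\hat\theta_j=\tau$. The estimator is
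$$
f_t=\sum_{j\ge0}\hat\mu_j*K_{t,\hat\theta_j},\qquad
\hat s_t=\frac{\nabla f_t}{\sqrt{f_t^2+\rho_{t\vee\tau}^2}}.\tag{4}
$$
The sum has finitely many nonzero terms, and $f_t=\hat p_t$ for $t\ge\tau$.

**Controlling the sampling error.** The function $f_t$ can be negative, but $\hat s_t=\nabla\log u_t$ for the positive function
$$
u_t=\tfrac12\Big(f_t+\sqrt{f_t^2+\rho_{t\vee\tau}^2}\Big).\tag{5}
$$
Lemma C.1 bounds the TV error linearly by the residual $\mathcal Lu$, where $\mathcal L=\frac12\Delta-\partial_t$. The nonlinearity in (5) adds a gradient term to this residual. For $t>\tau$, Lemma B.1 controls that term. For $t<\tau$, it is the dissipation of a convex functional of $f_t$, so its time integral is controlled by $L^1$ errors. Lemma A.2 bounds those errors on each shell, and summing over shells gives the three regimes.

## 5. Discussions

**Discretization error.** Polynomially many Euler–Maruyama steps preserve Theorem 3.5. The inequality $(x-v)_+\le x^2/(4v)$ gives
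$$
\hat V_j(\hat\theta_j)\le\mathrm{Crit}_j(\tau)\le\hat V_j(\tau)+C\hat a_j+C\hat a_j^{3/2}n^{1/2},
$$
and hence $\hat\theta_j^{-d/4}\le\tau^{-d/4}+Cn$. The drift (4) is therefore bounded and Lipschitz in $(t,x)$, with a deterministic constant $M\le n^C$. By Girsanov's theorem, the Kullback–Leibler divergence between the scheme with step $\delta\le1$ and Algorithm 1 is $O(TM^4\delta)$. A polynomially small step thus adds at most $1/n$ in TV.

**Future work.** The lower bound in Theorem 3.2 covers only $t\le t_*$. We make no claim about the $L^2$ score error of (4) for $t<\tau$. Our estimator is kernel-based, and we do not know whether a neural network trained by score matching attains Theorem 3.5 for $\beta>2$.

## 6. Conclusion

A diffusion model with an explicit drift attains the minimax TV rate, up to constants, for every Sobolev smoothness and every moment order, without a density lower bound. Above the extrapolation time, its drift obeys a distribution-free score bound that is sharp at small noise levels.

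## References

- Albergo, M. S. and Vanden-Eijnden, E. (2024). NETS: A non-equilibrium transport sampler. arXiv:2410.02711.
- Birgé, L. (1986). On estimating a density using Hellinger distance and some other strange facts. *Probab. Theory Related Fields* 71.
- Cai, C. and Li, G. (2025). Minimax optimality of the probability flow ODE for diffusion models. arXiv:2503.09583.
- Chen, J. and Wu, Y. (2026). Sharp regret–Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
- Chen, S., Chewi, S., Li, J., Li, Y., Salim, A. and Zhang, A. R. (2023). Sampling is as easy as learning the score. *ICLR*.
- Deveney, T., Stanczuk, J., Kreusser, L. M., Budd, C. and Schönlieb, C.-B. (2023). Closing the ODE-SDE gap in score-based diffusion models through the Fokker–Planck equation. arXiv:2311.15996.
- Devroye, L. and Lugosi, G. (2001). *Combinatorial Methods in Density Estimation*. Springer.
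- Dou, Z., Kotekal, S., Xu, Z. and Zhou, H. H. (2024). From optimal score matching to optimal sampling. arXiv:2409.07032.
- Fu, G. and Lee, W. S. (2025). Approximation and generalization abilities of score-based neural network generative models for sub-Gaussian distributions. arXiv:2505.10880.
- Gao, Y. and Jiao, Y. (2026). Local analyticity and optimal statistical rates for diffusion models. arXiv:2612.10145.
- Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Ann. Statist.* 39.
- Goldenshluger, A. and Lepski, O. (2014). On adaptive minimax density estimation on $\mathbb R^d$. *Probab. Theory Related Fields* 159.
- Hatsell, C. and Nolte, L. (1971). Some geometric properties of the likelihood ratio. *IEEE Trans. Inform. Theory* 17.
- Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.* 37.
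- Oko, K., Akiyama, S. and Suzuki, T. (2023). Diffusion models are minimax optimal distribution estimators. *ICML*.
- Song, Y., Sohl-Dickstein, J., Kingma, D. P., Kumar, A., Ermon, S. and Poole, B. (2021). Score-based generative modeling through stochastic differential equations. *ICLR*.
- Stéphanovitch, A., Aamari, E. and Levrard, C. (2025). Generalization bounds for score-based generative models: a synthetic proof. arXiv:2507.04794.
- Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.
- Vaikuntanathan, S. and Jarzynski, C. (2008). Escorted free energy simulations. *Phys. Rev. Lett.* 100.
- Wand, M. P. and Schucany, W. R. (1990). Gaussian-based kernels. *Canad. J. Statist.* 18.
- Wibisono, A., Wu, Y. and Yang, K. Y. (2024). Optimal score estimation via empirical Bayes smoothing. arXiv:2402.07747.
- Yu, Y. and Yu, L. (2026). Diffusion models with heavy-tailed targets: score estimation and sampling guarantees. arXiv:2601.06715.
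- Zhang, K., Yin, C. H., Liang, F. and Liu, J. (2024). Minimax optimality of score-based diffusion models: beyond the density lower bound assumptions. *ICML*. arXiv:2402.15602.

## Appendix A. Properties of the Kernel Estimator

### A.1 Bias and stochastic error

For $G\in\{\phi,K,H\}$, the function $G_1$ is Schwartz and $G_\theta(x)=\theta^{-d/2}G_1(x/\sqrt\theta)$. With $z=\theta|\omega|^2/2$,
$$
\mathcal FK_\theta=e^{-z}\sum_{l<m}\frac{z^l}{l!},\qquad \mathcal FH_\theta=e^{-z}\frac{z^m}{m!}.
$$
Thus $1-\mathcal FK_\theta$ is the probability that a Poisson variable of mean $z$ is at least $m$. This observation and differentiation in $z$ give
$$
0\le\mathcal FH_\theta\le1-\mathcal FK_\theta\le1\wedge z^m,\qquad \theta\,\partial_\theta K_\theta=-mH_\theta.\tag{6}
$$
Applying $\mathcal L$ to (2) produces a telescoping sum, so
$$
\mathcal LK_{t,\theta}=-\frac m\theta\Big(1-\frac t\theta\Big)^{m-1}\mathbf 1_{\{t<\theta\}}H_\theta\qquad(t\ne\theta).\tag{7}
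$$

Let $g_j=\chi_jP$, identified with $\chi_jp_0$ when $P$ has a density. Let $a_j$ be its mass and put $L_j=\|g_j\|_{H^\beta}$. All constants below are independent of $j$.

**Lemma A.1.** *Let $0<\theta\le1$ and $\varpi(x)=(1+|x|)^{d+1}$. Define $C_0^2=3^{d+1}\big(\int\varpi^{-1}\big)\max_{G}\int\varpi G_1^2$, with the maximum over $G\in\{\phi,K,H\}$.*

*(a) For every $P$ and each such $G$,*
$$
\mathbb E\|(\hat\mu_j-g_j)*G_\theta\|_1\le V_j(\theta):=C_0\Big(\frac{2^{jd}a_j}{n\theta^{d/2}}\Big)^{1/2}.
$$
*(b) If $p_0\in H^\beta$ and $\beta\le2m$, then*
$$
\|g_j*K_\theta-g_j\|_1+\|g_j*H_\theta\|_1\le A_j(\theta):=C\,2^{jd/2}L_j\theta^{\beta/2}.
$$

*Proof.* (a) Since $\chi_j^2\le\chi_j$, the variance of $\hat\mu_j*G_\theta(x)$ is at most $n^{-1}(g_j*G_\theta^2)(x)$. By Cauchy–Schwarz, the square of the left side is at most
$$
\frac1n\int\varpi(2^{-j}x)^{-1}dx\int\varpi(2^{-j}x)\,(g_j*G_\theta^2)(x)\,dx.
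$$
In the second integral, substitute $x=x'+\sqrt\theta z$ with $x'\in\operatorname{supp}g_j$. Then $\varpi(2^{-j}x)\le3^{d+1}\varpi(z)$, which gives (a).

(b) On $\{|x|\le2^{j+2}\}$, use Cauchy–Schwarz, Plancherel's theorem, (6), and $1\wedge z^m\le z^{\beta/2}$. Outside this ball $g_j$ vanishes, and the contribution is at most
$$
a_j\int_{|x|>2}(|K_\theta|+|H_\theta|)\lesssim a_j\theta^{\beta/2}.
$$
Finally, $a_j\lesssim2^{jd/2}L_j$ by Cauchy–Schwarz. ∎

### A.2 The selected bandwidths

Define $\mathcal E_j=\|\hat\mu_j*K_{\hat\theta_j}-g_j\|_1+\|\hat\mu_j*H_{\hat\theta_j}\|_1$. By (7),
$$
\|f_0-p_0\|_1+\int_0^\tau\|\mathcal Lf_t\|_1\,dt\le\sum_j\mathcal E_j.\tag{8}
$$

**Lemma A.2.** *If $p_0\in H^\beta$ and $\beta\le2m$, then for every $\theta\in\Theta$,*
$$
\mathbb E\,\mathcal E_j\lesssim\min\{a_j,\ A_j(\theta)+V_j(\theta)\}.
$$

*Proof.* We drop the index $j$. The $L^1$ norms of the kernels do not depend on $\theta$, so $\mathcal E\lesssim\hat a+a$. This gives the first bound, and we may assume $a>0$.

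For $\theta_1<\theta_2$, (6) and $\int_{\theta_1}^\infty\hat V(r)\,dr/r=(4/d)\hat V(\theta_1)$ give
$$
\|\hat\mu*(K_{\theta_1}-K_{\theta_2})\|_1\le m\int_{\theta_1}^{\theta_2}\|\hat\mu*H_r\|_1\frac{dr}r\le m\,\mathrm{Crit}(\theta_2)+4m\,\mathrm{Crit}(\theta_1).
$$
Since $\mathrm{Crit}(\hat\theta)\le\mathrm{Crit}(\theta)$, it follows that
$$
\mathcal E\le\|\hat\mu*K_\theta-g\|_1+(5m+1)\,\mathrm{Crit}(\theta).
$$
Lemma A.1 and $\mathbb E\hat V\le4V$ control every term except the integral in (3). We split its expectation according to the event $\Omega=\{\hat a\ge a/4\}$.

On $\Omega$ we have $\hat V\ge2V$. Put $N_r=\|(\hat\mu-g)*H_r\|_1$, so that $\mathbb EN_r\le V(r)$. Using $(x-v)_+\le x^2/(4v)$,
$$
\big(\|\hat\mu*H_r\|_1-\hat V(r)\big)_+\le A(r)+\frac{(N_r-\mathbb EN_r)^2}{4V(r)}.
$$
Replacing $X_i$ by an independent copy $X_i'$ changes $N_r$ by at most $\|H_1\|_1(\chi(X_i)+\chi(X_i'))/n$. The Efron–Stein inequality therefore gives $\operatorname{Var}N_r\le2\|H_1\|_1^2a/n$. Hence the last fraction has expectation $O((a/n)^{1/2}r^{d/4})$.

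Off $\Omega$, the bound $\|\hat\mu*H_r\|_1\le\hat a\|H_1\|_1$ and the same elementary inequality give
$$
\big(\|\hat\mu*H_r\|_1-\hat V(r)\big)_+\lesssim a^{3/2}n^{1/2}r^{d/4}.
$$
By Chebyshev's inequality, $\mathbb P(\Omega^c)\le2/(na)$. This event therefore also contributes $O((a/n)^{1/2}r^{d/4})$.

Integrating against $dr/r$ over $(0,\theta)$ gives $O(A(\theta)+(a/n)^{1/2})$. Since $\theta\le1$, we have $(a/n)^{1/2}\lesssim V(\theta)$. ∎

## Appendix B. Proofs for the Score Estimation Error

### B.1 Proof of Theorem 3.1

Differentiating the Gaussian kernel gives
$$
s_t(x)=\mathbb E\Big[\frac{X-x}t\,\Big|\,X+B_t=x\Big],
$$
$$
v_t(x):=\mathbb E\Big[\Big|\frac{X-x}t-s_t(x)\Big|^2\,\Big|\,X+B_t=x\Big]=\operatorname{div}s_t(x)+\frac dt.\tag{9}
$$

**Lemma B.1.** *For every probability measure $P$ and all $t,\rho>0$,*
$$
\int\frac{p_t\,v_t}{p_t+\rho}+\int\frac{\rho\,p_t|s_t|^2}{(p_t+\rho)^2}=\frac dt\int\frac{p_t}{p_t+\rho}\le\frac{d}{t\rho}\int\min(p_t,\rho).
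$$

*Proof.* Let $w=p_t/(p_t+\rho)$. The smooth field $ws_t=\nabla p_t/(p_t+\rho)$ and its divergence are integrable, since $\nabla p_t\in L^1\cap L^2$ and $\Delta p_t\in L^1$. Its divergence therefore integrates to zero. By (9),
$$
\operatorname{div}(ws_t)=w\Big(v_t-\frac dt\Big)+\frac{\rho\,p_t|s_t|^2}{(p_t+\rho)^2}.
$$
This proves the identity. The inequality follows from $\rho w\le\min(p_t,\rho)$. ∎

*Proof of Theorem 3.1.* Fix $t$ and $x$, and write $s=s_t(x)$, $v=v_t(x)$ and $\lambda=p_t(x)/\rho_t$. Put
$$
W_i=\frac{\phi_t(x-X_i)}{\phi_t(0)}\in[0,1],\qquad \Xi_i=\frac{X_i-x}t-s,\qquad S=\sum_iW_i,\qquad U=\sum_iW_i\Xi_i.
$$
Then
$$
n\,\mathbb EW_1=\lambda,\qquad\mathbb EW_1\Xi_1=0,\qquad n\,\mathbb EW_1^2|\Xi_1|^2\le n\,\mathbb EW_1|\Xi_1|^2=\lambda v.
$$
We have $\hat s_t^\circ(x)=(U+Ss)/\sqrt{1+S^2}$ and $0\le\sqrt{1+S^2}-S\le1$. Hence
$$
|\hat s^\circ_t(x)-s|^2\le\frac{4(|U|^2+|s|^2)}{(1+S)^2}=4\int_0^\infty(|U|^2+|s|^2)\,e^{-aS}\,ae^{-a}\,da.\tag{10}
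$$

Fix $a>0$ and let $q=\mathbb E(1-e^{-aW_1})$. By concavity, $nq\ge\lambda(1-e^{-a})$. Centering and Cauchy–Schwarz give
$$
\big|\mathbb EW_1\Xi_1e^{-aW_1}\big|^2=\big|\mathbb EW_1\Xi_1(1-e^{-aW_1})\big|^2\le\frac{\lambda v}n\,q.
$$
Expanding $|U|^2$ into diagonal and off-diagonal terms, we obtain
$$
\mathbb E|U|^2e^{-aS}\le\lambda v\big[(1-q)^{n-1}+(n-1)q(1-q)^{n-2}\big].
$$
The bracket equals $\mathbb P(N\le1)$ for $N\sim\mathrm{Bin}(n-1,q)$. It is at most
$$
2\,\mathbb E2^{-N}=2(1-q/2)^{n-1}\le2e^{-nq/4}.
$$
Also $\mathbb Ee^{-aS}=(1-q)^n\le e^{-nq/4}$.

Let $\Pi$ be Poisson with mean $\lambda/4$. Then $e^{-nq/4}\le\mathbb Ee^{-a\Pi}$, so (10) yields
$$
\mathbb E|\hat s^\circ_t(x)-s|^2\le8(\lambda v+|s|^2)\,\mathbb E(1+\Pi)^{-2}.
$$
From $(1+\Pi)^{-2}\le2/((\Pi+1)(\Pi+2))$ we get
$$
\mathbb E(1+\Pi)^{-2}\le\min(1,32/\lambda^2)\le45/(1+\lambda)^2.
$$
Multiplying by $p_t(x)=\rho_t\lambda$ gives
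$$
p_t(x)\,\mathbb E|\hat s^\circ_t(x)-s|^2\le360\,\rho_t\Big[\frac{\lambda v}{1+\lambda}+\frac{\lambda|s|^2}{(1+\lambda)^2}\Big].
$$
The bracket is the sum of the two integrands in Lemma B.1 with $\rho=\rho_t$. Integrating in $x$ completes the proof. ∎

### B.2 Proof of Theorem 3.2

The upper bound follows from Theorem 3.1 and Lemma D.1. For the lower bound, fix a smooth probability density $\nu$ supported in $\{|x|\le1/4\}$, and put $\nu_b=b^{-d}\nu(\cdot/b)$. Let $e_1$ be the first coordinate vector.

**Lemma B.2.** *There is a constant $A=A(d)\ge6$ with the following property. Let $b>0$ and $N\le n$, and let $z_1,\dots,z_N$ have pairwise distances at least $Ab$. Let $\mu$ be a probability measure whose support is at distance at least $Ab\sqrt{\log(en)}$ from every $z_i$. For $\xi\in\{\pm1\}^N$, put*
$$
P_\xi=\Big(1-\frac Nn\Big)\mu+\frac1n\sum_{i=1}^N\nu_b(\cdot-z_i-\xi_ibe_1).
$$
*Then every estimator satisfies $2^{-N}\sum_\xi\mathcal R_t(\tilde s,P_\xi)\gtrsim N/(nb^2)$ for all $t\in[b^2,2b^2]$.*

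*Proof.* Let $|x-z_i|\le b/4$. Every point $x'$ in the support of the $i$th bump satisfies $|x'-x|\le3b/2$ and $\xi_i(x'-x)_1\ge b/2$. In particular, this bump contributes an amount $M\ge c/(nb^d)$ to $p_t(x)$.

Let $P'$ be the rest of $P_\xi$. For $A\ge6$,
$$
\int\Big(1+\frac{|x'-x|}b\Big)\phi_t(x-x')P'(dx')\le\frac C{b^d}\Big[\frac1n\sum_{l\ne i}e^{-|z_l-z_i|^2/(32b^2)}+(en)^{-A^2/32}\Big].
$$
By separation, the sum is at most $C\sum_{h\ge1}h^de^{-A^2h^2/32}$. We can therefore choose $A=A(d)$ so that the right side is at most $M/4$. Then
$$
M\le p_t(x)\le5M/4,\qquad \xi_i\,t\,\partial_1p_t(x)\ge bM/4.
$$
It follows that $\xi_i(s_t(x))_1\ge1/(10b)$. Whenever $\xi_i(\tilde s_t(x))_1\le0$, we thus have $|\tilde s_t(x)-s_t(x)|^2p_t(x)\gtrsim1/(nb^{d+2})$.

Take $\xi$ uniformly at random. With probability $(1-1/n)^n\ge1/4$, no observation comes from the $i$th bump. Conditionally on this event, $\xi_i$ is uniform and independent of the data. Hence $\mathbb P(\xi_i(\tilde s_t(x))_1\le0)\ge1/8$. Integrating over the $N$ disjoint balls proves the lemma. ∎

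Now let $t\le1$, and take
$$
b=\sqrt t,\qquad\mu=\nu_b,\qquad R=\sigma r(y)/3,\qquad N=\lfloor\epsilon\,n\,r(y)^d/y\rfloor,
$$
where $\epsilon$ is a small constant. Since $r(y)^d/y$ is bounded, $N\le n$. Since $N\le\epsilon(r(y)/b)^d$, a volume argument provides $N$ points in $\{R/2\le|z|\le R\}$ with pairwise distances at least $Ab$.

Next, $\log(en)\le(2+\frac d2\log\frac1t)\log y$ and $\log y\lesssim r(y)^2$. For $t\le t_*$ small enough, it follows that $Ab\sqrt{\log(en)}\le R/4$. So Lemma B.2 applies, and every bump lies in $\{|x|\le2R\}$.

It remains to check that $P_\xi\in\mathcal P$. For small $\epsilon$ and $t_*$, in the sub-Gaussian case,
$$
\mathbb Ee^{|X|^2/\sigma^2}\le e^{t/\sigma^2}+\epsilon(\log y)^{d/2}y^{-5/9}\le2.
$$
In the moment case, $\mathbb E|X|^k\le t^{k/2}+\epsilon\sigma^k\le\sigma^k$.

Finally, $n/y=(e/n+t^{d/2})^{-1}\ge1/\epsilon$ once $n_*$ is large and $t_*$ is small. Hence $N\asymp n\,r(y)^d/y$, and Lemma B.2 gives the lower bound. ∎

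## Appendix C. Proofs for the Sampling Error

### C.1 A residual bound in total variation

**Lemma C.1.** *Let $u$ be continuous on $[t_0,T]\times\mathbb R^d$, with $\inf u>0$. Suppose that, apart from finitely many times, $u$ is $C^{1,2}$, and that $u,\partial_tu,\nabla u,\nabla^2u$ are bounded. If $t_0=0$, suppose that $P$ has a density. Put $w_t=\min(1,p_t/u_t)$. Then Algorithm 1 with drift $\nabla\log u_t$ satisfies*
$$
\mathrm{TV}(Q_{t_0},p_{t_0})\le\int(p_{t_0}-u_{t_0})_++\int_{t_0}^T\!\!\int w_t(\mathcal Lu_t)_+\,dx\,dt+\int w_T(u_T-\phi_T)_+ .
$$

The function $u_t$ is not required to be integrable.

*Proof.* Let $c_t=\mathcal Lu_t/u_t$, which is bounded. For $t\le T$ and $0\le r\le t-t_0$, define
$$
M^t_r=\frac{u_{t-r}(B_r)}{u_t(B_0)}\exp\Big(-\int_0^rc_{t-a}(B_a)\,da\Big).
$$
Itô's formula gives $dM^t_r=M^t_r\,\nabla\log u_{t-r}(B_r)\cdot dB_r$. Thus $M^t$ is a bounded martingale with mean one. By Girsanov's theorem, $M^T_{T-t_0}$ is the density of the sampler's path law with respect to Brownian motion started from $\phi_T$.

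Brownian motion is reversible with respect to Lebesgue measure. Writing $Z$ for a Brownian motion on $[t_0,T]$, we conclude that $Q_{t_0}$ has density
$$
q(x)=u_{t_0}(x)\,\mathbb E\Big[\frac{\phi_T}{u_T}(Z_T)\,e^{-\int_{t_0}^Tc_a(Z_a)\,da}\,\Big|\,Z_{t_0}=x\Big].\tag{11}
$$

Start $Z$ from the subprobability density $\eta_{t_0}=u_{t_0}\wedge p_{t_0}$, and kill it at rate $(c_t)_+$. By reversibility, its surviving density at time $t$ is
$$
\eta_t(x)=\mathbb E\Big[\eta_{t_0}(B_{t-t_0})\,e^{-\int_0^{t-t_0}(c_{t-a})_+(B_a)\,da}\,\Big|\,B_0=x\Big].
$$
Dropping the exponential gives $\eta_t\le p_t$. The identity $\mathbb EM^t_{t-t_0}=1$ gives $\eta_t\le u_t$. Hence $\eta_t\le w_tu_t$.

In (11), replace $u_{t_0}$ by $\eta_{t_0}$, $c$ by $c_+$, and $\phi_T/u_T$ by $1\wedge(\phi_T/u_T)$. The resulting function is at most $q$ and at most $p_{t_0}$. Integrating it gives
$$
1-\mathrm{TV}(Q_{t_0},p_{t_0})=\int q\wedge p_{t_0}\ge\int\eta_T-\int\eta_T\Big(1-\frac{\phi_T}{u_T}\Big)_+.
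$$
The surviving mass is the initial mass minus the killed mass:
$$
\int\eta_T=1-\int(p_{t_0}-u_{t_0})_+-\int_{t_0}^T\!\!\int(c_t)_+\eta_t\,dx\,dt.
$$
Substituting $\eta_t\le w_tu_t$ in the two subtracted terms that contain $\eta$ proves the lemma. ∎

### C.2 The residual of the estimator

Put
$$
\Gamma=\Lambda_\tau+d\int_\tau^T\Lambda_t\frac{dt}t+\Lambda_T+\mathbb E\Big(1\wedge\frac{|X|}{\sqrt T}\Big).
$$
On $\mathcal M_k(\sigma)$, the last term is $O(n^{-(k\wedge1)})$. Lemma D.1 therefore gives
$$
\Gamma\lesssim(n\tau^{d/2})^{-k/(k+d)}+n^{-k/(k+d)}\log n.\tag{12}
$$

**Proposition C.2.** *For every $P$, Algorithm 1 with the estimator (4) satisfies*
$$
\mathbb E\,\mathrm{TV}(Q_\tau,p_\tau)\le\mathbb E\|\hat p_\tau-p_\tau\|_1+\Gamma.
$$
*If $P$ has a density, then also*
$$
\mathbb E\,\mathrm{TV}(Q_0,P)\le\frac32\sum_j\mathbb E\,\mathcal E_j+\Gamma.
$$

*Proof.* Condition on the data. Write $\rho=\rho_{t\vee\tau}$ and $D=\sqrt{f^2+\rho^2}$, so that $u=(f+D)/2$. The map $t\mapsto f_t$ is continuous and piecewise smooth with values in the Schwartz space, and $\rho\ge\rho_T>0$. Thus $u$ satisfies the hypotheses of Lemma C.1. Direct differentiation gives $\nabla\log u=\nabla f/D=\hat s$ and
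$$
\mathcal Lu=\frac uD\,\mathcal Lf+\frac{\rho^2|\nabla f|^2}{4D^3}-\frac{\rho\,\partial_t\rho}{2D},\qquad 0<\frac uD<1.\tag{13}
$$
Let $\hat\Lambda_t=\int\min(\hat p_t,\rho_t)$. By Jensen's inequality, $\mathbb E\hat\Lambda_t\le\Lambda_t$.

**Part 1: times $t>\tau$.** Here $f=\hat p_t>0$, $\mathcal Lf=0$ and $\partial_t\rho=-d\rho/(2t)$. Since $D^3\ge f(f+\rho)^2/2$, Lemma B.1 applied to $P_n$ gives
$$
\int\frac{\rho^2|\nabla f|^2}{4D^3}\le\frac\rho2\int\frac{\rho f|\nabla\log f|^2}{(f+\rho)^2}\le\frac d{2t}\hat\Lambda_t.
$$
Since $u\ge\rho/2$, we have $w_t\rho/2\le\min(p_t,\rho)$. The last term of (13) is at most $d\rho/(4t)$, so its integral against $w_t$ is at most $d\Lambda_t/(2t)$. Therefore
$$
\mathbb E\int w_t(\mathcal Lu_t)_+\le\frac{d\,\Lambda_t}t.
$$

**Part 2: initialization.** We have $u_T\le\hat p_T+\rho_T/2$, so
$$
\int w_T(u_T-\phi_T)_+\le\mathrm{TV}(\hat p_T,\phi_T)+\Lambda_T\le\frac1n\sum_i\Big(1\wedge\frac{|X_i|}{\sqrt T}\Big)+\Lambda_T.
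$$
Also $u\ge f$, so the first term in Lemma C.1 is at most $\|f_{t_0}-p_{t_0}\|_1$. Taking $t_0=\tau$ proves the first claim.

**Part 3: times $t<\tau$.** Here $\rho$ is constant. Let $F(t)=\int(D-\rho)\,dx$. From $(f-\rho)_+\le D-\rho\le|f|$, we get
$$
F(0)\le1+\|f_0-p_0\|_1,\qquad F(\tau)\ge1-\hat\Lambda_\tau.
$$
Integration by parts gives, apart from finitely many times,
$$
F'(t)=\int\frac fD\Big(\frac12\Delta f-\mathcal Lf\Big)\le-\int\frac{\rho^2|\nabla f|^2}{2D^3}+\|\mathcal Lf_t\|_1.
$$
Integrating over $[0,\tau]$ and using (13),
$$
\int_0^\tau\!\!\int(\mathcal Lu_t)_+\,dx\,dt\le\frac32\int_0^\tau\|\mathcal Lf_t\|_1\,dt+\frac12\|f_0-p_0\|_1+\frac12\hat\Lambda_\tau.
$$
Lemma C.1 with $t_0=0$, Parts 1 and 2, and (8) now give the second claim. ∎

### C.3 Proof of Theorem 3.4

Take $\tau=t_0$, so that (4) and (1) agree on $[t_0,T]$. We may assume $n\tau^{d/2}\ge1$, since otherwise the claim is trivial. The moment bound gives
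$$
\sum_j2^{jk}a_j\le1+(2\sigma)^k.\tag{14}
$$
Since $k>d$, Lemma A.1(a) yields
$$
\mathbb E\|\hat p_\tau-p_\tau\|_1\le\sum_jV_j(\tau)\lesssim(n\tau^{d/2})^{-1/2}.
$$
Since $k/(k+d)>1/2$, (12) gives the same bound for $\Gamma$. Proposition C.2 completes the proof. ∎

### C.4 Proof of Theorem 3.5

**Upper bound.** Let $\ell_j=L_j^2+a_j$. By Lemma D.2(a), $\sum_j\ell_j\lesssim1$. If $a_j>0$, then
$$
\theta_j^*:=\Big(\frac{a_j}{n\ell_j}\Big)^{2/(2\beta+d)}\le n^{-2/(2\beta+d)}\le\tau.
$$
So $\Theta$ contains a point of $(\theta_j^*/2,\theta_j^*]$. Lemma A.2 at this point gives
$$
\mathbb E\,\mathcal E_j\lesssim n^{-\alpha}2^{jd/2}a_j^\alpha\ell_j^{1/2-\alpha}\le n^{-\alpha}2^{j(d/2-k\alpha)}\big(2^{jk}a_j+\ell_j\big)^{1/2}.
$$
Shells with $a_j=0$ contribute nothing. For $j\le J$, use this bound with Cauchy–Schwarz and (14). For $j>J$, use $\mathbb E\,\mathcal E_j\lesssim a_j$ and (14). We obtain
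$$
\sum_j\mathbb E\,\mathcal E_j\lesssim n^{-\alpha}\Big(\sum_{j=0}^J2^{j(d-2k\alpha)}\Big)^{1/2}+2^{-Jk}.
$$
Choose $J$ as follows.

- If $k>k_*$, let $J\to\infty$. The bound is $O(n^{-\alpha})$.
- If $k=k_*$, take $J=\lceil k^{-1}\log_2n\rceil$. The bound is $O(n^{-\alpha}\sqrt{\log n})$.
- If $k<k_*$, take $2^{J(d/2+k(1-\alpha))}\asymp n^\alpha$. The bound is $O(n^{-2k\alpha/(d+2k(1-\alpha))})$.

In each case this is $O(\varepsilon_n(\beta,k))$.

It remains to bound $\Gamma$. We have $n\tau^{d/2}\ge n^{2\alpha}$ and $2\alpha<1$, so (12) gives $\Gamma\lesssim n^{-2k\alpha/(k+d)}$. If $k\ge k_*$, then $k>d$ and this is at most $n^{-\alpha}$. If $k<k_*$, it is at most $\varepsilon_n(\beta,k)$ because $2(1-\alpha)>1$. Proposition C.2 proves the upper bound. The sub-Gaussian case follows by taking $k=k_*+1$.

**Lower bound.** We use Assouad's method (Tsybakov, 2009) on several shells at once. Fix a smooth probability density $\zeta$ supported in $\{1<|x|<2\}$ and bounded below on a cube $I$. Fix a nonzero smooth function $\psi$ supported in $(0,1)^d$, with $|\psi|\le1$ and $\int\psi=0$.

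Let $\mathcal J$ be a set of $J\ge1$ nonnegative integers such that
$$
J^{1/2}\,2^{j(d/2+k(1-\alpha))}\le n^\alpha\qquad(j\in\mathcal J).\tag{15}
$$
For a small constant $\epsilon$ and $j\in\mathcal J$, put
$$
\pi_j=\frac{\epsilon\,2^{-jk}}J,\qquad h_j=(n2^{jk})^{-1/(2\beta+d)},\qquad\delta_j=\frac{\epsilon^2h_j^\beta}{(J2^{jd})^{1/2}}.
$$
For large $n$, the cube $2^jI$ contains $N_j\asymp(2^j/h_j)^d$ disjoint cubes of side $h_j$. Let $\psi_{ji}$ be the translate of $\delta_j\psi(\cdot/h_j)$ supported in the $i$th cube. For signs $\xi=(\xi_{ji})$, define
$$
p^\xi=\Big(1-\sum_j\pi_j\Big)\nu_\sigma+\sum_j\pi_j2^{-jd}\zeta(2^{-j}\cdot)+\sum_{j,i}\xi_{ji}\psi_{ji}.
$$

By (15), $\delta_j\le\epsilon\,\pi_j2^{-jd}$. For small $\epsilon$, each $p^\xi$ is therefore a density, and $p^\xi\gtrsim\pi_j2^{-jd}$ on $2^jI$. Its $k$th moment is at most $(\sigma/4)^k+2^k\epsilon\le\sigma^k$. The first two terms of $p^\xi$ have total $H^\beta$ norm at most $\|\nu_\sigma\|_{H^\beta}+\|\zeta\|_{H^\beta}$. By Lemma D.2(b) and (c), the squared norm of the third is at most
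$$
C\sum_j\delta_j^2\,2^{jd}h_j^{-2\beta}=C\epsilon^4.
$$
Thus $p^\xi$ belongs to the class when $L\ge L_0$.

If $\xi$ and $\xi'$ differ only in the coordinate $(j,i)$, then
$$
n\,\chi^2(p^\xi\,\|\,p^{\xi'})\lesssim\frac{n\,\delta_j^2h_j^d\,2^{jd}}{\pi_j}=\epsilon^3.
$$
For small $\epsilon$, their $n$-fold products are therefore within $1/2$ in TV. Under uniform signs, every estimator of $\xi_{ji}$ errs with probability at least $1/4$.

Given $\tilde Q$, estimate $\xi_{ji}$ by the sign whose density is closer to $\tilde Q$ in variation norm on the corresponding cube. An error forces that cube to contribute at least $\|\psi_{ji}\|_1/2$ to $\mathrm{TV}(\tilde Q,p^\xi)$. Hence
$$
\max_\xi\mathbb E\,\mathrm{TV}(\tilde Q,p^\xi)\ge\frac18\sum_{j,i}\|\psi_{ji}\|_1\gtrsim n^{-\alpha}J^{-1/2}\sum_{j\in\mathcal J}2^{j(d/2-k\alpha)}.
$$
Choose $\mathcal J$ as follows.

- If $k>k_*$, take $\mathcal J=\{0\}$.
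- If $k=k_*$, take $\mathcal J=\{0,\dots,\lfloor c\log n\rfloor\}$, with $c$ small enough for (15).
- If $k<k_*$, take $\mathcal J=\{j\}$, where $j$ is the largest integer satisfying (15) with $J=1$.

In each case, the right side has order $\varepsilon_n(\beta,k)$.

For the sub-Gaussian class, take $\mathcal J=\{0\}$. Then $\mathbb Ee^{|X|^2/\sigma^2}\le e^{1/16}+\epsilon e^{4/\sigma^2}\le2$ for small $\epsilon$, and the lower bound has order $n^{-\alpha}$. ∎

### C.5 Proof of Proposition 3.8

Let $b=n^{-1/(2\beta'+d)}$. We must prove a lower bound of order $b^{\beta'}$.

Suppose first that $t_0\ge b^2$. Take $p_0=\nu_\sigma$, and fix $\omega\ne0$ with $\mathcal F\nu_\sigma(\omega)\ne0$. Then
$$
\mathrm{TV}(p_0,p_{t_0})\ge\tfrac12|\mathcal F\nu_\sigma(\omega)|\big(1-e^{-t_0|\omega|^2/2}\big)\gtrsim b^2\ge b^{\beta'}.
$$

Suppose now that $t_0<b^2$. Apply Lemma B.2 with $\mu=\nu_\sigma$ and $N\asymp b^{-d}$ separated points in $\{\sigma/2\le|z|\le3\sigma/4\}$. Its hypotheses hold for large $n$.

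Each $P_\xi$ is supported in $\{|x|\le0.8\sigma\}$, so it lies in $\mathcal G(\sigma)$. By Lemma D.2(c), the sum of the bumps has squared $H^\beta$ norm $O((nb^{d+\beta})^{-2})$. This is $O(1)$ because $\beta\le2\beta'$. So $P_\xi\in\mathcal S(\beta,L)$ for large $L$.

Integrating Lemma B.2 over $[b^2,2b^2]\subset[t_0,1]$ shows that, for some $\xi$,
$$
\int_{t_0}^1\mathcal R_t(\tilde s,P_\xi)\,dt\gtrsim\frac Nn\asymp b^{2\beta'}.\qquad∎
$$

## Appendix D. Auxiliary Results

**Lemma D.1.** *In the notation of Theorem 3.2, $\Lambda_t\lesssim r(y)^d/y$ for all $t>0$ and $P\in\mathcal P$. In particular, $\Lambda_t\lesssim y^{-k/(k+d)}$ on $\mathcal M_k(\sigma)$.*

*Proof.* If $n(t\wedge1)^{d/2}\le1$, use $\Lambda_t\le1$. Otherwise, split the integral at $|x|=R\sqrt{1+t}$. Bound the integrand by $\rho_t$ inside this ball and by $p_t$ outside it. This gives
$$
\Lambda_t\le\frac{CR^d}y+\mathbb P(|X|+|B_1|>R).
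$$
The probability is at most $Ce^{-cR^2}$ on $\mathcal G(\sigma)$, and at most $CR^{-k}$ on $\mathcal M_k(\sigma)$. Take $R$ to be a large constant multiple of $r(y)$. ∎

**Lemma D.2.** *Let $\beta\ge0$.*

*(a) For $g\in H^\beta$, we have $\sum_j\|\chi_jg\|_{H^\beta}^2\lesssim\|g\|_{H^\beta}^2$.*

*(b) If $F_j$ is supported in $\{2^j\le|x|\le2^{j+1}\}$ for each $j\ge0$, then $\|\sum_jF_j\|_{H^\beta}^2\lesssim\sum_j\|F_j\|_{H^\beta}^2$.*

*(c) Let $\psi\in C_c^\infty$ and $0<h\le1$. A sum of $N$ disjointly supported translates of $\pm\psi(\cdot/h)$ has squared $H^\beta$ norm at most $C_{\psi,\beta}\,Nh^{d-2\beta}$.*

*Proof.* The supports of the $\chi_j$ have bounded overlap, and their derivatives of each order are bounded uniformly in $j$. For integer $\beta$, Leibniz's rule therefore shows that the maps
$$
g\mapsto(\chi_jg)_j,\qquad(F_j)_j\mapsto\sum_j(\chi_j+\chi_{j+1})F_j
$$
are bounded from $H^\beta$ to $\ell^2(H^\beta)$ and from $\ell^2(H^\beta)$ to $H^\beta$, respectively. On the Fourier side these are weighted $L^2$ spaces, so interpolation extends both bounds to all $\beta\ge0$. This proves (a). It also proves (b), because $\chi_j+\chi_{j+1}=1$ on the support of $F_j$.

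For integer $\beta$, (c) follows from scaling and disjointness of the supports. The general case follows from $\|g\|_{H^\beta}\le\|g\|_2^{1-\beta/l}\|g\|_{H^l}^{\beta/l}$, where $l>\beta$ is an integer. ∎
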